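\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, fullpage, hyperref}

\renewcommand\S{{\mathcal S}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\BBB}{{\mathcal B}}
\newcommand{\CCC}{{\mathcal C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\SYT{SYT}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\sgn{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
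\newtheorem*{ex}{Example}

\title{Multipliers of Schur-positive sets of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elizalde and Roichman proved that multiplying a Schur-positive subset of $\S_n$ by one of the $2^{n-1}$ inverse descent classes preserves Schur-positivity. We characterize all the multisets with this property, and show that they span a space of dimension $n!\exp(-n^{1/2+o(1)})$. Explicit subsets, built from interlacing permutations, already span dimension $(n!)^{1-o(1)}$. In contrast, among multisets avoiding a fixed pattern, and for $n$ large, only the unions of inverse descent classes have the property. This determines the grid classes for which the theorem holds for all large $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

For a multiset $A$ of permutations in $\S_n$, let
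\[
\Q(A):=\sum_{\pi\in A}F_{n,\Des(\pi)},
\]
where $F_{n,J}$ is a fundamental quasisymmetric function. The multiset $A$ is called {\em Schur-positive}, or {\em fine}, when $\Q(A)$ is a nonnegative combination of Schur functions. The search for such sets goes back to Gessel~\cite{Gessel} and to Gessel and Reutenauer~\cite{GesselR}. The basic examples are Knuth classes, conjugacy classes, and the $2^{n-1}$ inverse descent classes $D_{n,J}^{-1}:=\{\pi\in\S_n:\Des(\pi^{-1})=J\}$.

Throughout the paper, products and unions of multisets are counted with multiplicity. A product of two fine sets need not be fine. The main theorem of Elizalde and Roichman gives a family of factors for which it always is.

\begin{theorem}[{\cite[Theorems 1.2 and 5.12]{ER}}]\label{thm:ER}
If $\BBB\subseteq\S_n$ is fine and $J\subseteq[n-1]$, then $\BBB D_{n,J}^{-1}$ is fine. Moreover, $\Q(\BBB D_{n,J}^{-1})=\Q(\BBB)*\Q(D_{n,J}^{-1})$, where $*$ is the Kronecker product.
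\end{theorem}

Bloom~\cite{Bloom} extended this result to multisets $\BBB$ with $\Q(\BBB)$ symmetric. He also proved the conjecture from~\cite{ER} that $\Q(D_{n,J}^{-1}\BBB)=\Q(\BBB D_{n,J}^{-1})$, so that the factor may be placed on either side. Rotations of subsets of $\S_{n-1}$ were treated in~\cite{ER2,BER}, and fine pattern-avoiding sets in~\cite{HPS,BS,Le}. In the product theorems of these papers, the factor that may be paired with an arbitrary fine subset of $\S_n$ is always a union of inverse descent classes. Our aim is to find the full range of such factors.

\begin{defn}
A multiset $A$ in $\S_n$ is a {\em multiplier} if $\BBB A$ is fine for every fine multiset $\BBB$. It is a {\em two-sided multiplier} if, in addition, $A\BBB$ is fine for every such $\BBB$.
\end{defn}

\begin{problem}\label{prob:main}
Which multisets are multipliers?
\end{problem}

\subsection{Summary of main results}

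We regard multisets as elements of the group algebra $\QQ[\S_n]$. Theorem~\ref{thm:criterion} answers Problem~\ref{prob:main} by a finite system of equations and inequalities, which involves the radical of Solomon's descent algebra. It also shows that the Kronecker formula in Theorem~\ref{thm:ER} holds for no factors other than unions of inverse descent classes. Schur-positivity holds far more generally, as we show in Section~\ref{sec:interlacing}.

\begin{theorem}\label{thm:sets}
There is an explicit family of subsets $A\subseteq\S_n$, spanning a space of dimension $(n!)^{1-o(1)}$, such that $\BBB A$ is fine for every multiset $\BBB$, fine or not.
\end{theorem}

In Section~\ref{sec:dimension} we determine how far Theorem~\ref{thm:ER} can be extended in this direction.

\begin{theorem}\label{thm:dimension}
Let $d_n$ be the dimension of the span of the multipliers in $\S_n$. There are constants $c,C>0$ such that, for large $n$,
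\[
n!\,e^{-C\sqrt n\,\log n}\ \le\ d_n\ \le\ n!\,e^{-c\sqrt{n\log n}}.
\]
In particular, $d_n=n!\exp(-n^{1/2+o(1)})$. The same bounds hold for two-sided multipliers.
\end{theorem}

The applications of Theorem~\ref{thm:ER} in~\cite{ER} concern grid classes, which avoid patterns. In that setting we prove, in Section~\ref{sec:patterns}, that the theorem has a converse.

\begin{theorem}\label{thm:pattern}
Let $n\ge3^{k-1}$, and let $A$ be a multiset in $\S_n$ whose elements avoid a common pattern of length $k$. The following are equivalent.
\begin{enumerate}
\item $A$ is a multiplier.
\item $\Q(\BBB A)$ is symmetric for every fine set $\BBB\subseteq\S_n$.
\item $A$ is a union of inverse descent classes.
\end{enumerate}
\end{theorem}

It follows that a proper permutation class is a multiplier for all large $n$ exactly when it eventually agrees with a finite intersection of one-column grid classes (Corollary~\ref{cor:classes}).

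Our main tool is the action of the descent algebra on products of Lie elements, due to Garsia and Reutenauer~\cite{GarsiaR}. The upper bound in Theorem~\ref{thm:dimension} and Theorem~\ref{thm:pattern} both come from one relation, proved in Section~\ref{sec:exchange}. Section~\ref{sec:open} lists what remains open, and Table~\ref{tab:summary} compares the results.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
{\bf Multipliers} & {\bf Dimension of the span} & {\bf Reference}\\
\hline
Inverse descent classes & $2^{n-1}$ & \cite{ER,Bloom}\\
\hline
Sets built from interlacing permutations & $(n!)^{1-o(1)}$ & Theorem~\ref{thm:sets}\\
\hline
All multipliers, one-sided or two-sided & $n!\exp(-n^{1/2+o(1)})$ & Theorem~\ref{thm:dimension}\\
\hline
Those avoiding a fixed pattern, $n$ large & at most $2^{n-1}$ & Theorem~\ref{thm:pattern}\\
\hline
\end{tabular}
\caption{Factors that preserve Schur-positivity.}
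\label{tab:summary}
\end{table}

\section{Preliminaries}

We follow~\cite[Ch.~7]{EC2} for symmetric and quasisymmetric functions, and~\cite{Reutenauer} for free Lie algebras.

\subsection{The descent algebra}

Let $W:=\QQ[\S_n]$, with the scalar product that makes $\S_n$ orthonormal. We extend $\Q$ and the map $\pi\mapsto\pi^{-1}$ linearly to $W$; thus $A^{-1}$ never denotes an inverse in the algebra $W$. An element $A\in W$ is also viewed as the linear functional $A(x):=\langle A,x\rangle$.

For a composition $\alpha$ of $n$, let $R_\alpha$ be the sum of the permutations whose descents are all partial sums of $\alpha$. In terms of monomial quasisymmetric functions,
\begin{equation}\label{eq:monomial}
\Q(x)=\sum_\alpha\langle x,R_\alpha\rangle M_\alpha .
\end{equation}
Write $\alpha\sim\beta$ if $\beta$ is a rearrangement of $\alpha$. Let $\Sigma$ be the span of the $R_\alpha$, and let $\N$ be the span of the differences $R_\alpha-R_\beta$ with $\alpha\sim\beta$. By Equation~\eqref{eq:monomial}, $\Q(x)$ is symmetric if and only if $x\in\N^\perp$.

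\begin{theorem}[Solomon~\cite{Solomon}]\label{thm:Solomon}
$\Sigma$ is a subalgebra of $W$, and $\N$ is its radical. In particular, $\N$ is a nilpotent ideal of $\Sigma$.
\end{theorem}

The two spaces that concern us are
\[
\M:=\{A\in W:\ \N A^{-1}\subseteq\N\}\qquad\text{and}\qquad \T:=\{A\in W:\ \N A^{-1}=0\}.
\]
For $x,r,A\in W$ we have
\begin{equation}\label{eq:adjoint}
\langle xA,r\rangle=\langle x,rA^{-1}\rangle=A(x^{-1}r).
\end{equation}
Hence $\T$ is the space of functionals that vanish on $W\N$. Since $\T$ is the kernel of the map sending $A\in\M$ to the endomorphism $r\mapsto rA^{-1}$ of $\N$,
\begin{equation}\label{eq:MT}
\dim\T\le\dim\M\le\dim\T+4^{n-1}.
\end{equation}

\subsection{Lie products}

We identify $\pi$ with the word $\pi(1)\cdots\pi(n)$, so that $W$ lies in the free associative algebra on the positive integers. When words are being concatenated, the product of the group algebra is written with a dot. Let $w|_S$ be the subsequence of $w$ formed by the letters in $S$. Then
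\begin{equation}\label{eq:sort}
w\cdot R_\alpha=\sum w|_{S_1}\cdots w|_{S_l},
\end{equation}
summed over the ordered set partitions $(S_1,\dots,S_l)$ of $[n]$ with $|S_i|=\alpha_i$.

Let $\Lie(S)$ be the span of the iterated commutators that use each letter of $S$ once. Its elements $P$ are called {\em Lie elements}, of degree $|P|:=|S|$. Put $\ad(y_1\cdots y_j)Z:=[y_1,[\dots,[y_j,Z]\dots]]$ and extend linearly, so that $\ad(P)Z=[P,Z]$ for a Lie element $P$. For any fixed $z\in S$, the elements $\ad(u)z$, with $u$ an ordering of $S\setminus\{z\}$, form a basis of $\Lie(S)$.

A {\em Lie product} is a concatenation $P_1\cdots P_k$ with $P_i\in\Lie(S_i)$, where the sets $S_i$ partition $[n]$. Its {\em type} is the partition of $n$ formed by the degrees. Let $U_\mu$ be the span of the symmetrized Lie products $\sum_{\sigma\in\S_k}P_{\sigma(1)}\cdots P_{\sigma(k)}$ of type $\mu$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $W=\bigoplus_{\mu\vdash n}U_\mu$ and $\dim U_\mu=n!/z_\mu$. Here $z_\mu=\prod_a a^{m_a}m_a!$, where $m_a$ is the number of parts equal to $a$.

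The next formula is a consequence of Equation~\eqref{eq:sort} and the primitivity of Lie elements.

\begin{lemma}[Garsia and Reutenauer~\cite{GarsiaR}]\label{lem:GR}
For $K\subseteq[k]$, let $P_K$ be the concatenation of the $P_i$ with $i\in K$, in increasing order of $i$. Then
\[
(P_1\cdots P_k)\cdot R_\alpha=\sum P_{K_1}\cdots P_{K_l},
\]
summed over the ordered set partitions $(K_1,\dots,K_l)$ of $[k]$ with $\sum_{i\in K_j}|P_i|=\alpha_j$ for all $j$.
\end{lemma}

\section{A criterion for multipliers}\label{sec:criterion}

Recall that $s_\lambda=\sum_{T\in\SYT(\lambda)}F_{n,\Des(T)}$, and that every Knuth class $K$ of shape $\lambda$ has $\Q(K)=s_\lambda$.

\begin{lemma}\label{lem:span}
The kernel of $\Q$ is spanned by differences $\BBB-\BBB'$ of fine sets with $\Q(\BBB)=\Q(\BBB')$. Consequently, the fine sets span $\N^\perp$.
\end{lemma}

\begin{proof}
The kernel is spanned by the elements $\pi-\sigma$ with $\pi\ne\sigma$ and $\Des(\pi)=\Des(\sigma)$. Let $K$ be the Knuth class of $\pi$. If $\sigma\notin K$, take $\BBB=K$, and obtain $\BBB'$ by replacing $\pi$ with $\sigma$. If $\sigma\in K$, then $|K|\ge2$, so there is a second Knuth class of the same shape. It contains some $\rho$ with $\Des(\rho)=\Des(\pi)$, and the first case applies to $\pi-\rho$ and $\sigma-\rho$. Finally, $\N^\perp$ is spanned by the kernel of $\Q$ and the Knuth classes.
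\end{proof}

By linearity, Theorem~\ref{thm:ER} therefore holds for fine multisets $\BBB$, so unions of inverse descent classes are multipliers.

For each $\nu\vdash n$, fix any linear functional $c_\nu$ on quasisymmetric functions of degree $n$ that gives the coefficient of $s_\nu$ when applied to a symmetric function.

\begin{theorem}\label{thm:criterion}
Let $A$ be a multiset in $\S_n$.
\begin{enumerate}
\item $\Q(\BBB A)$ is symmetric for every fine set $\BBB$ if and only if $A\in\M$. It is symmetric for every multiset $\BBB$ if and only if $A\in\T$.
\item $A$ is a multiplier if and only if $A\in\M$ and, for all $\lambda,\nu\vdash n$,
\begin{equation}\label{eq:ineq}
\sum_{T\in\SYT(\lambda)}\ \min_{\pi:\,\Des(\pi)=\Des(T)}c_\nu(\Q(\pi A))\ \ge\ 0.
\end{equation}
\item The multipliers span $\M$.
\item If $\Q(A)$ is symmetric and $\Q(\BBB A)=\Q(\BBB)*\Q(A)$ for every fine set $\BBB$, then $A$ is a union of inverse descent classes.
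\end{enumerate}
\end{theorem}

\begin{proof}
By Equation~\eqref{eq:adjoint}, $\Q(\BBB A)$ is symmetric exactly when $\BBB$ is orthogonal to $\N A^{-1}$. Part~1 now follows from Lemma~\ref{lem:span}. It also follows that if $A\in\M$, then $\Q(\BBB A)$ is symmetric for every $\BBB\in\N^\perp$.

The $F_{n,J}$ are linearly independent. Thus a multiset is fine if and only if it is a union of multisets of the form $\{\pi_T:T\in\SYT(\lambda)\}$ with $\Des(\pi_T)=\Des(T)$, as observed in~\cite{AR}. For $A\in\M$, the left side of~\eqref{eq:ineq} is the least coefficient of $s_\nu$ in $\Q(\BBB A)$ over the multisets $\BBB$ of this form. This proves part~2.

For every $\pi$, all Schur coefficients of $\Q(\pi\S_n)=p_1^n$ are positive. So if $x\in\M$ has integer coefficients and $L$ is a large integer, then $x+L\S_n$ is a multiset in $\M$ satisfying~\eqref{eq:ineq}. Since $\S_n$ is also a multiplier, part~3 follows.

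In part~4, Lemma~\ref{lem:span} gives $\Q(\pi A)=\Q(\sigma A)$ whenever $\Des(\pi)=\Des(\sigma)$. Comparing the coefficients of $M_{(n)}$, we get $A(\pi^{-1})=A(\sigma^{-1})$.
\end{proof}

\begin{ex}
The inequalities cannot be omitted. Let $A=\{1234,2143,3412,4321\}$. For each of its six cosets, $\Q(\pi A)$ is one of $s_4+s_{2,2}+s_{1^4}$, $\ 2s_{2,2}$, and $s_{3,1}-s_{2,2}+s_{2,1,1}$. Hence $A\in\T$. However, for the fine set $\BBB=\{2134,3412,1243\}$, the coefficient of $s_{2,2}$ in $\Q(\BBB A)$ is $-1$.
\end{ex}

\section{Interlacing permutations}\label{sec:interlacing}

Call a set $A$ {\em totally fine} if $\pi A$ is fine for every $\pi\in\S_n$. In that case $\BBB A$ is fine for every multiset $\BBB$. In this section we construct many such sets.

\begin{defn}
A {\em staircase of height $m$} is a sequence $(X_1,\dots,X_m)$ of disjoint subsets of $[n]$ with $|X_i|=m+1-i$. A word $w$ is {\em interlacing} on the staircase if, for each $i<m$, the letters of $w|_{X_i\cup X_{i+1}}$ alternate between $X_i$ and $X_{i+1}$. The {\em sign} $\varepsilon(w)$ is $1$ or $-1$ according as $w|_{X_1}$ has an even or odd number of inversions.
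\end{defn}

In other words, $w$ is interlacing when the positions of the letters form a Gelfand--Tsetlin pattern.

Fix an even $m\ge2$ and $N$ disjoint staircases of height $m$ in $[n]$. Let $\eta(w)$ be the product of the $N$ signs of $w$. Let $O:=\{w\in\S_n:\eta(w)=-1\}$, and let $I$ be the set of permutations that are interlacing on all $N$ staircases.

\begin{theorem}\label{thm:interlacing}
The set $O$ and the symmetric difference $O\triangle I$ are totally fine.
\end{theorem}

\begin{ex}
For $n=3$, $X_1=\{1,3\}$ and $X_2=\{2\}$, we have $O=\{231,312,321\}$ and $I=\{123,321\}$. Thus $O\triangle I$ is the cyclic group of order $3$.
\end{ex}

\subsection{The quasisymmetric function}

Let $w$ be an ordering of a set $S$. Given a coloring $\kappa:S\to\{1,2,\dots\}$, let $w^\kappa$ be obtained by sorting the letters of $w$ by increasing color, keeping letters of equal color in their order. For a function $f$ on the orderings of $S$, define
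\[
\widehat f(w):=\sum_\kappa f(w^\kappa)\prod_{y\in S}x_{\kappa(y)}.
\]
Equations~\eqref{eq:monomial}, \eqref{eq:adjoint} and~\eqref{eq:sort} give $\Q(\pi A)=\widehat A(\pi^{-1})$. If $S$ is the disjoint union of $S_1$ and $S_2$, and $f(w)=f_1(w|_{S_1})f_2(w|_{S_2})$, then clearly $\widehat f(w)=\widehat f_1(w|_{S_1})\widehat f_2(w|_{S_2})$. So we may work with one staircase at a time.

On the orderings of the letters of a single staircase, let $t(w):=\varepsilon(w)$ if $w$ is interlacing, and $t(w):=0$ otherwise. A {\em filling} is a tuple $\rho=(\rho_1,\dots,\rho_m)$ of words, called {\em rows}, that uses each letter once, where $\rho_j=y_jy_{j-1}\cdots y_1$ with $y_i\in X_i$. Its sign $\sgn(\rho)$ is the sign of the word formed by the last letters of $\rho_1,\dots,\rho_m$.

The next lemma uses the familiar expression of interlacing as a determinant; see for instance~\cite{Warren}.

\begin{lemma}\label{lem:det}
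We have $t(w)=\sum\sgn(\rho)$, summed over the fillings all of whose rows are subsequences of $w$.
\end{lemma}

\begin{proof}
Order each $X_i$ as in $w$, and let $\star$ be a symbol preceding all letters. A filling is equivalent to a choice of bijections $\phi_i:\{\star\}\cup X_{i+1}\to X_i$ for $i<m$. Here $\phi_i(\star)$ is the first letter of $\rho_i$, and $\phi_i(y)$ is the letter following $y$ in its row. Let $\sigma_i$ be the permutation of $X_i$ obtained by listing its letters row by row. Then $\sgn\phi_i=\sgn\sigma_i\,\sgn\sigma_{i+1}$, and so $\sgn(\rho)=\varepsilon(w)\sgn\sigma_1=\varepsilon(w)\prod_i\sgn\phi_i$.

The sum therefore equals $\varepsilon(w)\prod_i\det E_i$, where the $(y,y')$ entry of $E_i$, for $y\in\{\star\}\cup X_{i+1}$ and $y'\in X_i$, is $1$ if $y$ precedes $y'$ and $0$ otherwise. The ones in each row of $E_i$ form a final segment, and these segments weakly shrink from top to bottom. If their lengths are $|X_i|,\dots,2,1$, which means that $X_i$ and $X_{i+1}$ alternate, then $\det E_i=1$. Otherwise $E_i$ has a zero row or two equal rows.
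\end{proof}

\begin{lemma}\label{lem:powersums}
We have $\widehat t=t\cdot p_1p_2\cdots p_m$. On the orderings of $X_1$, we have $\widehat\varepsilon=\varepsilon\cdot p_2^{m/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:det}, $\widehat t(w)$ is a signed sum over the colored fillings in which colors weakly increase along each row, and each monochromatic segment of a row is a subsequence of $w$. Call the last maximal monochromatic segment of a row its {\em tail}.

Suppose that some row is not monochromatic. Among such rows choose one with the shortest tail, breaking ties by the length of the row, and let $j$ be the length of its tail. The row $\rho_j$ is monochromatic, since otherwise it would have a shorter tail. Exchange the letters of the chosen tail with those of $\rho_j$, leaving the colors in place. This operation is an involution that preserves the monomial and reverses the sign. The surviving terms have monochromatic rows, and their sum is $t(w)p_1\cdots p_m$.

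For the second identity, $\varepsilon(w^\kappa)/\varepsilon(w)$ is $-1$ to the number of inversions in the sequence of colors along $w$. Pair the positions as $(1,2),(3,4),\dots,(m-1,m)$. Swapping the colors in the first pair that has two different colors reverses the sign. The surviving colorings have an even number of inversions, and they contribute $p_2^{m/2}$.
\end{proof}

\subsection{Schur-positivity}

\begin{proof}[Proof of Theorem~\ref{thm:interlacing}]
Let $\sigma\in\S_n$ be a product of $Nm/2$ disjoint transpositions. Let $\tau\in\S_n$ have $N$ cycles of each length $1,\dots,m$ and fix all other points. Write $p_\sigma$ and $p_\tau$ for the power sums indexed by their cycle types.

The indicator function of $O$ is $(1-\eta)/2$. That of $O\triangle I$ is obtained by adding $\eta\cdot1_I$, which is the product of the functions $t$ of the $N$ staircases. If $A$ is either of the two sets, Lemma~\ref{lem:powersums} gives
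\[
\Q(\pi A)=\tfrac12\left(p_1^n-e\,p_\sigma\right)+e'p_\tau ,
\]
where $e=\eta(\pi^{-1})$ and $e'\in\{0,e\}$. The coefficient of $s_\nu$ is the value at $\psi=\chi^\nu$ of
\begin{equation}\label{eq:coef}
\tfrac12\left(\psi(1)-e\,\psi(\sigma)\right)+e'\psi(\tau).
\end{equation}

Let $H$ be a Young subgroup with $N$ factors $\S_{2j+1}$ for each odd $j<m$, and otherwise trivial factors. After conjugating $\sigma$ and $\tau$, we may assume that they lie in $H$, and that in each factor $\S_{2j+1}$ the component of $\sigma$ is a transposition and the component of $\tau$ has cycle type $(j+1,j)$. By restriction, it suffices to show that~\eqref{eq:coef} is nonnegative for each irreducible character $\psi$ of $H$.

All these components are odd permutations. So if $\psi(1)=1$, then $\psi(\sigma)=\psi(\tau)=\pm1$, and~\eqref{eq:coef} equals $0$ or $1$. Suppose that $\psi(1)>1$. A transposition acts as a scalar only in the irreducible representations of degree one, so the involution $\sigma$ has both eigenvalues $1$ and $-1$. Hence $\psi(1)-|\psi(\sigma)|\ge2$. On the other hand, a partition of $2j+1$ has at most one removable border strip of size $j+1$, so the Murnaghan--Nakayama rule gives $|\psi(\tau)|\le1$. Thus~\eqref{eq:coef} is nonnegative.
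\end{proof}

\subsection{The span of the construction}

\begin{proposition}\label{prop:setspan}
If $N\binom{m+1}2\le n$, then the sets in Theorem~\ref{thm:interlacing}, over all choices of the staircases, span a space of dimension at least $(N!)^{\binom m2}$.
\end{proposition}

\begin{proof}
For a set partition $\Pi$ of $[n]$, let $f_\Pi$ be the indicator function of the permutations in which each block appears in increasing order. The lexicographically largest such permutation lists the blocks one after another, by decreasing minima. It determines $\Pi$, so the $f_\Pi$ are linearly independent.

Fix disjoint intervals $Y_m<\dots<Y_1$ in $[n]$ with $|Y_i|=N(m+1-i)$, and use only staircases with $X_i\subseteq Y_i$. Then all rows are increasing. The span in question contains $\eta\cdot1_I$, which by Lemma~\ref{lem:det} is a signed sum of $\prod_{i=1}^m(i!)^N$ distinct functions $f_\Pi$.

As the staircases vary, the partitions $\Pi$ that occur are those having, for each $j$, exactly $N$ blocks made of one letter from each of $Y_1,\dots,Y_j$, with the letters outside these intervals as singletons. There are $\prod_{i=1}^m(Ni)!/(N!)^m$ of them. Each must occur in some member of a basis chosen among the functions $\eta\cdot1_I$. The dimension is therefore at least
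\[
\frac1{(N!)^m}\prod_{i=1}^m\frac{(Ni)!}{(i!)^N}\ \ge\ \frac1{(N!)^m}\prod_{i=1}^m(N!)^i=(N!)^{\binom m2}.
\]
The inequality holds because the row group and the column group of an $N\times i$ array intersect trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Take $m=2\lceil\log n\rceil$ and $N=\lfloor n/\binom{m+1}2\rfloor$ in Theorem~\ref{thm:interlacing} and Proposition~\ref{prop:setspan}. Then $\binom m2\log N!=(1-o(1))\,n\log n$.
\end{proof}

\section{An exchange relation}\label{sec:exchange}

For distinct $a,b\in[n]$, let $W_{a,b}\subseteq W$ be the span of the elements $u[a,b]v$, where $u$ and $v$ are words. When working in $W_{a,b}$, we treat $[a,b]$ as a single letter of degree $2$, and we consider only Lie elements and Lie products built from this letter and the other $n-2$. By Lemma~\ref{lem:GR}, $W_{a,b}\cdot\Sigma\subseteq W_{a,b}$.

Let $W'$ be either $W$ or $W_{a,b}$, and let $f$ be a nonzero functional on $W'$. The {\em order} of $f$ is the least $k$ such that $f$ is nonzero on some Lie product with $k$ factors. Swapping two adjacent factors changes a Lie product by one with fewer factors. Hence, if $f$ has order $k$, the value $f(P_1\cdots P_k)$ is unchanged when the factors are permuted.

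The following relation reflects the known quiver of the descent algebra, whose arrows merge two unequal parts of a partition~\cite{GarsiaR,Saliola}.

\begin{lemma}\label{lem:exchange}
Suppose that $f$ has order $k$ and vanishes on $W'\cdot\N$. For every Lie product $P_0P_1\cdots P_k$ in $W'$ and all $p\ne q$,
\[
\sum_{(i,j):\ |P_i|=p,\ |P_j|=q}f\Big([P_i,P_j]\prod_{l\ne i,j}P_l\Big)=0.
\]
\end{lemma}

\begin{proof}
If the sum is not empty, arrange the $k+1$ degrees into a composition $\alpha=(p,q,\gamma_1,\dots,\gamma_{k-1})$, and let $\beta=(q,p,\gamma_1,\dots,\gamma_{k-1})$. When Lemma~\ref{lem:GR} is applied with $\alpha$ or $\beta$, all the sets $K_j$ are singletons. Therefore
\[
(P_0\cdots P_k)\cdot(R_\alpha-R_\beta)=\sum[P_i,P_j]P_{l_1}\cdots P_{l_{k-1}},
\]
summed over the orderings $(i,j,l_1,\dots,l_{k-1})$ of the indices that have degree sequence $\alpha$. Now apply $f$. The left side gives zero, and the right side gives a positive multiple of the sum in the statement.
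\end{proof}

\section{The dimension of the space of multipliers}\label{sec:dimension}

By Theorem~\ref{thm:criterion}, $d_n=\dim\M$. In view of Equation~\eqref{eq:MT}, it suffices to estimate $\dim\T$, which equals the dimension of $W/W\N$. We write $\ell(\mu)$ for the number of parts of $\mu$.

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $K=\lceil15\sqrt n\,\rceil$. Then $\dim\T\ge n!/(2\,K!)$.
\end{proposition}

\begin{proof}
For $\mu\vdash n$ with $k$ parts, let $\rho(\mu)=k!/\prod_am_a!$ be the number of its rearrangements. We first recall from~\cite{GarsiaR} why
\begin{equation}\label{eq:cyclic}
\dim(u\cdot\Sigma)\le\rho(\mu)\qquad\text{for all }u\in U_\mu .
\end{equation}
Let $u$ be a symmetrized Lie product. By Lemma~\ref{lem:GR}, $u\cdot R_\alpha$ is a combination of the rearranged products $P_{\sigma(1)}\cdots P_{\sigma(k)}$, in which each coefficient depends only on $\alpha$ and on the sequence of degrees. For $\gamma\sim\mu$, the element $u\cdot R_\gamma$ is $k!$ times the sum of the rearranged products with degree sequence $\gamma$. So $u\cdot R_\alpha$ is a combination of the $u\cdot R_\gamma$ with $\gamma\sim\mu$, with coefficients that do not depend on $u$. This identity extends linearly to $U_\mu$ and gives~\eqref{eq:cyclic}.

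Let $d=\dim\T$, and choose $u_1,\dots,u_d\in\bigcup_\mu U_\mu$ that form a basis modulo $W\N$. Since $\N$ is nilpotent, Nakayama's lemma gives $W=\sum_iu_i\cdot\Sigma$. At most $n!/z_\mu$ of the $u_i$ lie in $U_\mu$, so
\begin{equation}\label{eq:nakayama}
n!\ \le\ d\cdot K!+n!\sum_{k>K}\ \sum_{\ell(\mu)=k}\frac{\rho(\mu)}{z_\mu}.
\end{equation}

We bound the inner sum by a generating function. For $q,\delta>0$, using $\sum_jx^j/(j!)^2\le e^{2\sqrt x}$,
\[
\sum_{\ell(\mu)=k}\frac{q^ke^{-\delta n}}{\prod_a(m_a!)^2a^{m_a}}
\le\prod_{a\ge1}\sum_{j\ge0}\frac{(qe^{-\delta a}/a)^j}{(j!)^2}
\le\exp\Big(2\sqrt q\sum_{a\ge1}\frac{e^{-\delta a/2}}{\sqrt a}\Big)
\le\exp\big(2\sqrt{2\pi q/\delta}\big).
\]
Take $q=e^2k$ and $\delta=k/n$. As $k!\le k^k$ and $2e\sqrt{2\pi}<14$, the inner sum in~\eqref{eq:nakayama} is at most $e^{-k+14\sqrt n}$. The double sum is then less than $1/2$, and the result follows.
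\end{proof}

\subsection{The upper bound}

Lemma~\ref{lem:exchange} will show that a functional of small order vanishes on most brackets. The next lemma measures the effect of such conditions.

\begin{lemma}\label{lem:quotient}
Let $B$ be a set of at most $s$ positive integers, where $s\ge1$. Let $V_j$ be the quotient of $\QQ[\S_j]$ by the span of the Lie products whose first factor has degree outside $B$. Then
\[
\dim V_j\le2^{\,1-j/(1056s)}\,j!.
\]
\end{lemma}

\begin{proof}
Put $S=32s$ and replace $B$ with $B\cup[S]$, which can only enlarge $V_j$. Let $v_j=\dim V_j/j!$ and $g_j=v_{j-1}-v_j$. Then $v_j=1$ and $g_j=0$ for $1\le j\le S$, and $v_0=1$. Sorting words by their last letter shows that $V_j$ is a quotient of a sum of $j$ copies of $V_{j-1}$, so $g_j\ge0$.

Let $T$ be the free associative algebra, and let $\hh$ be the subalgebra of the free Lie algebra generated by its homogeneous components of degree outside $B$. Then $V_j$ is the part of $T/\hh T$ that is multilinear in $1,\dots,j$. Let $q_a(a-1)!$ be the codimension of $\hh\cap\Lie([a])$ in $\Lie([a])$. Thus $0\le q_a\le1$, and $q_a=0$ for $a\notin B$. By the PBW theorem, the ordered monomials in a multihomogeneous basis of a complement of $\hh$ form a basis of $T/\hh T$. Counting the multilinear monomials according to the factor that contains a given letter, we obtain
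\begin{equation}\label{eq:PBW}
jv_j=\sum_{a=1}^jq_av_{j-a}.
\end{equation}
Subtracting this from the same equation for $j-1$ gives
\begin{equation}\label{eq:difference}
r_j:=q_j+jg_j=v_{j-1}+\sum_{a<j}q_ag_{j-a}.
\end{equation}
In particular $q_j\le r_j$, $\ g_j\le r_j/j$, and $r_j\le v_{j-1}+g_1+\dots+g_{j-1}=1$.

Let $\theta=2^{1/(33S)}$. We prove by induction that $r_j\le4\theta^{-j}$ and $v_j\le2\theta^{-j}$; the latter is the desired bound. Both hold for $j\le33S$, since there $\theta^{-j}\ge1/2$.

Let $j>33S$. The term $q_ag_{j-a}$ in~\eqref{eq:difference} is at most $16\theta^{-j}/(j-a)$, and it vanishes unless $a\in B$ and $j-a>S$. The terms with $a\le S$ have $j-a>32S$, so they contribute at most $\theta^{-j}/2$. There are at most $s$ other nonzero terms, and they contribute at most $16s\theta^{-j}/S=\theta^{-j}/2$. Hence $r_j\le(2\theta+1)\theta^{-j}\le4\theta^{-j}$. Finally, Equation~\eqref{eq:PBW} has at most $2S$ nonzero terms, each at most $8\theta^{-j}$, and so $v_j\le\theta^{-j}$.
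\end{proof}

\begin{proposition}\label{prop:upper}
There is a constant $c>0$ such that $\dim\T\le n!\,e^{-c\sqrt{n\log n}}$ for large $n$.
\end{proposition}

\begin{proof}
Let $\T_k$ consist of $0$ and the elements of $\T$ of order at least $k$. The values of $f\in\T_k$ on the Lie products with $k$ factors define a functional on
\[
\bigoplus_{\{S_1,\dots,S_k\}}\Lie(S_1)\otimes\dots\otimes\Lie(S_k),
\]
where the sum is over the set partitions of $[n]$ into $k$ blocks. This functional determines $f$ modulo $\T_{k+1}$. The summands of type $\lambda$ have total dimension $n!/z_\lambda$.

Fix a summand of type $\lambda$ and one of its blocks $S_i$, of size $h$. Let $B$ be the set of positive integers $a$ such that $a$ or $h-a$ is a part of $\lambda$, or $a=h/2$. Then $|B|\le3k$. Suppose that the $i$th factor is a bracket $[P,P']$ with $|P|\notin B$. Apply Lemma~\ref{lem:exchange} to $P$, $P'$ and the other $k-1$ factors, with $(p,q)=(|P|,|P'|)$. The sum has only one term, so the functional vanishes there.

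Fix $z\in S_i$. The map $u\mapsto\ad(u)z$ is onto $\Lie(S_i)$ and sends $Pu'$ to $[P,\ad(u')z]$. So the quotient of $\Lie(S_i)$ by the above brackets is a quotient of $V_{h-1}$. By Lemma~\ref{lem:quotient}, its dimension is at most $2^{1-(h-1)/(3168k)}\dim\Lie(S_i)$. Multiplying over the $k$ blocks and summing over $k$, we get
\[
\frac{\dim\T}{n!}\le\sum_{\lambda\vdash n}\frac1{z_\lambda}\min\left\{1,\ 2^{\,\ell(\lambda)+1-n/(3168\,\ell(\lambda))}\right\}.
\]

Let $k_0=\sqrt{n/\log n}$. Since $\sum_\lambda2^{\ell(\lambda)}/z_\lambda=n+1$, the terms with $\ell(\lambda)\le k_0$ contribute at most $2(n+1)\,2^{-\sqrt{n\log n}/3168}$. For the others, we use
\[
\sum_{\ell(\lambda)=k}\frac1{z_\lambda}=\frac1{k!}\sum_{\alpha_1+\dots+\alpha_k=n}\frac1{\alpha_1\cdots\alpha_k}\le\frac{(1+\log n)^k}{k!}.
\]
The sum of the right side over $k>k_0$ is $\exp\left(-(\tfrac12+o(1))\sqrt{n\log n}\right)$.
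\end{proof}

\subsection{Two-sided multipliers}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
The bounds on $d_n$ follow from Equation~\eqref{eq:MT} and Propositions~\ref{prop:lower} and~\ref{prop:upper}. It remains to prove the lower bound for two-sided multipliers.

By Lemma~\ref{lem:GR}, $\Lie([n])\cdot\N=0$. Let $X\in\T^{-1}\cap\Lie([n])$ have integer coefficients, and put $A=X^{-1}$. For $\pi\in\S_n$ and $r\in\N$, we have $\langle\pi A,r\rangle=\langle\pi,rX\rangle=0$ and $\langle A\pi,r\rangle=\langle\pi,Xr\rangle=0$. Thus $\Q(\pi A)$ and $\Q(A\pi)$ are symmetric for all $\pi$, and $A+L\S_n$ is a two-sided multiplier for large $L$. So it suffices to bound the dimension of $\T^{-1}\cap\Lie([n])$ from below.

Now $\T^{-1}$ is a right ideal of $W$, and $\Lie([n])$ is a left ideal. Let $a_\chi$ and $b_\chi$ be the multiplicities in them of the irreducible character $\chi$. Writing $W$ as a sum of matrix algebras, we see that their intersection has dimension $\sum_\chi a_\chi b_\chi$. The character formula for the free Lie algebra~\cite[Ch.~8]{Reutenauer} states that
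\[
b_\chi=\frac1n\sum_{d\mid n}\mu(d)\,\chi(d^{\,n/d}),
\]
where $\mu$ is the M\"obius function. For $d\ge2$, column orthogonality gives $|\chi(d^{\,n/d})|^2\le d^{\,n/d}(n/d)!\le n^{n/2}$. Hence $b_\chi\ge\chi(1)/n-n^{n/4}$. Since $\sum_\chi a_\chi\le\sum_\chi\chi(1)\le\sqrt{2^nn!}$, we obtain
\[
\sum_\chi a_\chi b_\chi\ \ge\ \frac{\dim\T}n-n^{n/4}\sqrt{2^nn!}\ =\ \frac{\dim\T}n-(n!)^{3/4+o(1)}.
\]
Proposition~\ref{prop:lower} completes the proof.
\end{proof}

\section{Pattern-avoiding multipliers}\label{sec:patterns}

\subsection{A bound on the order}

We need a standard fact about inclusion matrices.

\begin{lemma}[Gottlieb~\cite{Gottlieb}]\label{lem:Gottlieb}
Let $0\le m<p$, and let $\psi$ be a rational-valued function on the $m$-subsets of a set of size $m+p$. If $\sum_{y\in G}\psi(G\setminus\{y\})=0$ for every $(m+1)$-subset $G$, then $\psi=0$.
\end{lemma}

\begin{proposition}\label{prop:order}
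Let $f$ be a nonzero functional on $W_{a,b}$ that vanishes on $W_{a,b}\cdot\N$. If $f$ has order $k$, then $n<3^k$.
\end{proposition}

\begin{proof}
Choose a Lie product with $f(P_1\cdots P_k)\ne0$, and let $\lambda$ be its type. Let $h$ be a part of $\lambda$, and let $s$ be the sum of the parts smaller than $h$. We will prove that
\begin{equation}\label{eq:gap}
h\le2s+2.
\end{equation}
This suffices: if $s_i$ is the sum of the $i$ smallest parts, then $s_i\le3s_{i-1}+2$, and so $n=s_k\le3^k-1$.

We may assume that $|P_1|=h$. Let $h'$ be the largest part smaller than $h$, or $0$ if there is none. Put $e=\max\{h',\lfloor h/2\rfloor\}+1$ and $j=h-e$. Since $h'\le s$, the inequality $j\le s$ implies~\eqref{eq:gap}. To prove that $j\le s$, we may assume that $j\ge1$, which forces $e\ge2$.

Expand $P_1$ in the elements $\ad(u)z$, choosing $z=[a,b]$ if this letter occurs in $P_1$. All the letters of $u$ have degree $1$, so each term has the form $\ad(y_1)\cdots\ad(y_j)Z$ with $|Z|=e$. Hence there are nonzero values of the form
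\begin{equation}\label{eq:nested}
f\big((\ad(Y_1)\cdots\ad(Y_i)Z)\,P_2\cdots P_k\big),
\end{equation}
where the product has type $\lambda$, the $Y_l$ are Lie elements of total degree $j$, and $|Z|=e$. Among all such nonzero values, allowing all the Lie elements to vary, choose one with $i$ minimal. Since $\ad(Y)\ad(Y')-\ad(Y')\ad(Y)=\ad([Y,Y'])$, every expression~\eqref{eq:nested} with this value of $i$ is symmetric in $Y_1,\dots,Y_i$.

Fix a degree $d$, and suppose that it occurs $p$ times among $Y_1,\dots,Y_i$ and $m$ times among $P_2,\dots,P_k$. We claim that $p\le m$. Assume instead that $p>m$, and let $\Omega$ be the set of these $m+p$ Lie elements. For an $m$-subset $F$ of $\Omega$, let $\psi(F)$ be the value of~\eqref{eq:nested} when the elements of $F$ are used among the $P_l$ and the rest of $\Omega$ among the $Y_l$. This is well defined by the two symmetries, and $\psi\ne0$.

Let $G$ be an $(m+1)$-subset of $\Omega$. Obtain $Z'$ from $Z$ by applying $\ad(Y)$ for each $Y\in\Omega\setminus G$ and for each $Y_l$ of degree different from $d$. Then $|Z'|=h-d$. As $1\le d\le j$, we have $e\le h-d<h$, so $h-d$ is not a part of $\lambda$, and $h-d>d$. Apply Lemma~\ref{lem:exchange}, with the degrees $d$ and $h-d$, to the $k+1$ factors consisting of $Z'$, the elements of $G$, and those of $P_2,\dots,P_k$ whose degree is not $d$. Only $Z'$ has degree $h-d$, so the relation reads
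\[
\sum_{Y\in G}\psi(G\setminus\{Y\})=0.
\]
By Lemma~\ref{lem:Gottlieb}, $\psi=0$. This contradiction proves the claim.

The degrees of $Y_1,\dots,Y_i$ therefore form a submultiset of the parts of $\lambda$. They are all smaller than $h$, so $j\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
We saw in Section~\ref{sec:criterion} that statement~3 implies statement~1, which trivially implies statement~2. Assume statement~2, so that $A\in\M$ by Theorem~\ref{thm:criterion}, and suppose that statement~3 fails.

An inverse descent class is the set of linear extensions of a poset whose cover relations join consecutive integers. So any two of its elements are connected by swaps of adjacent letters $a,b$ with $|a-b|>1$. Since $A$ is not constant on some class, there are such $a,b$ for which the restriction $f$ of $A$ to $W_{a,b}$ is nonzero.

Let $r\in\N$. By Equation~\eqref{eq:adjoint}, $A(w\cdot r)$ is the coefficient of $w^{-1}$ in $rA^{-1}$. As $rA^{-1}\in\N\subseteq\Sigma$, this coefficient depends only on $\Des(w^{-1})$, which is the same for $w=uabv$ and $w=ubav$. Hence $f$ vanishes on $W_{a,b}\cdot\N$. By Proposition~\ref{prop:order}, its order $k'$ satisfies $3^{k'}>n\ge3^{k-1}$, so $k'\ge k$.

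Take a Lie product with $f(P_1\cdots P_{k'})\ne0$. Choose an integer $y_i$ occurring in each $P_i$, and number the factors so that $y_1<\dots<y_{k'}$. For every $\sigma\in\S_{k'}$ we have $f(P_{\sigma(1)}\cdots P_{\sigma(k')})\ne0$. So some word in the expansion of this product belongs to $A$, and it contains the subsequence $y_{\sigma(1)}\cdots y_{\sigma(k')}$. Thus every pattern of length $k$ occurs in $A$, a contradiction.
\end{proof}

\subsection{Permutation classes and grid classes}

A {\em permutation class} $\CCC$ is a set of permutations closed under pattern containment, and we write $\CCC_n=\CCC\cap\S_n$. The class is {\em proper} if it omits some permutation. Every geometric grid class is proper.

Encode $\Des(\pi^{-1})$ as a word $\uu\in\{+,-\}^{n-1}$, with $+$ at the descents. By~\cite[Proposition 4.6]{ER}, the one-column grid class $\G^\vv$ with slope vector $\vv$ consists of the permutations whose word $\uu$ does not contain $\vv$ as a subsequence.

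\begin{corollary}\label{cor:classes}
Let $\CCC$ be a proper permutation class. Then $\CCC_n$ is a multiplier for all large $n$ if and only if there are $\vv_1,\dots,\vv_r$ such that $\CCC_n=\G_n^{\vv_1}\cap\dots\cap\G_n^{\vv_r}$ for all large $n$.
\end{corollary}

\begin{proof}
Such an intersection is a union of inverse descent classes, and hence a multiplier. For the converse, Theorem~\ref{thm:pattern} gives $n_0$ such that $\CCC_n$ is a union of inverse descent classes for $n\ge n_0$. Let $E$ be the set of words of length at least $n_0-1$ whose inverse descent class is not contained in $\CCC$.

We claim that $E$ is closed under inserting a sign. Let $\uu\in E$, and let $\sigma^{-1}\notin\CCC$ be a permutation in its class. Replace the $i$th entry of $\sigma$ with two adjacent entries having consecutive values, in either order, and call the result $\hat\sigma$. The word of $\hat\sigma^{-1}$ is $\uu$ with either sign inserted in position $i$. Moreover $\hat\sigma^{-1}\notin\CCC$, because it contains $\sigma^{-1}$. This proves the claim.

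By Higman's lemma~\cite{Higman}, $E$ has finitely many minimal elements $\vv_1,\dots,\vv_r$ in the subsequence order. For $n\ge n_0$, a permutation lies in $\CCC_n$ exactly when its word contains none of them.
\end{proof}

\section{Final remarks and open problems}\label{sec:open}

The two bounds on $\log(n!/d_n)$ in Theorem~\ref{thm:dimension} differ by a factor of order $\sqrt{\log n}$, which we have not been able to remove. Also, the lower bound is obtained from multisets and is not constructive. For actual subsets of $\S_n$, the best we prove is Theorem~\ref{thm:sets}.

\begin{problem}
Find an explicit basis of $\T$, and determine the order of growth of $\log(n!/d_n)$.
\end{problem}

Theorem~\ref{thm:pattern} says that a multiplier other than a union of inverse descent classes must be rich in patterns. We do not know whether it must also be very large. Fix $\lfloor n/2\rfloor$ disjoint pairs of letters, and consider the permutations in which each pair appears in a prescribed order. This set has $n!/2^{\lfloor n/2\rfloor}$ elements. It is totally fine, since each pair contributes a factor $s_2$ or $s_{1,1}$ to $\Q(\pi A)$.

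\begin{question}
Is there a constant $C$ such that every multiplier with fewer than $n!/C^n$ distinct elements is a union of inverse descent classes?
\end{question}

\end{document}
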